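\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\Pol}{Pol}

\newcommand{\wh}{\widehat}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of a Fre{\u\i}man-type theorem]{A short proof of Sanders's Fre{\u\i}man-type theorem, with optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $A$ is a compact symmetric neighborhood of the identity in a locally compact abelian group with Haar measure $\mu$, and that $\mu(nA)\leq n^d\mu(A)$ whenever $n \geq d\log d$. Sanders placed $A$ inside an $O(d\log^3d)$-dimensional ball, of measure at most $\exp(O(d\log d))\mu(A)$, of a continuous translation invariant pseudo-metric. We give a short proof which needs neither covering lemmas nor convolution powers, and which lowers the dimension to the optimal order $O(d)$. The ball is the smallest Bohr set of a suitable radius that contains $A$.
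\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact abelian group and $\mu$ a Haar measure on it, and write $nA$ for the $n$-fold sumset of a set $A\subset G$. We want to enclose a set whose sumsets grow slowly in a well-behaved ball. Euclidean space suggests how to do this.

If $A$ is a compact symmetric neighborhood of the origin in $\R^d$ then the obvious candidate is its convex hull. This is the unit ball of the norm
\begin{equation*}
x \mapsto \sup\{|\xi(x)| : \xi \textrm{ is linear and } |\xi(a)|\leq 1 \textrm{ for all } a \in A\}.
\end{equation*}
It contains $A$ by definition, and since the norm is homogeneous its balls grow at the same rate on every scale. The only thing in doubt is whether the hull is much larger than $A$. We shall carry out the same construction in $G$, with characters in place of linear functionals.

Given a continuous translation invariant pseudo-metric $\rho$ on $G$, put $B_\delta:=\{x \in G:\rho(x,0_G)\leq\delta\}$. Following \cite{San09}, we call $B_\delta$ \emph{$d$-dimensional} when
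\begin{equation*}
\mu(B_{2\delta'})\leq 2^d\mu(B_{\delta'}) \textrm{ whenever } 0<\delta'\leq\delta.
\end{equation*}
The main result of that paper is as follows.\footnote{We take $d \geq 2$ so that the logarithms in the bounds stay away from zero. If the hypothesis holds for some smaller $d$ then it holds for $d=2$.}

\begin{theorem}[Sanders {\cite[Theorem 1.2]{San09}}]\label{thm.sanders}
Suppose that $d\geq 2$, and that $A \subset G$ is a compact symmetric neighborhood of the identity such that $\mu(nA)\leq n^d\mu(A)$ whenever $n\geq d\log d$. Then some continuous translation invariant pseudo-metric has an $O(d\log^3d)$-dimensional ball $B$ of positive radius with $A \subset B$ and $\mu(B)\leq\exp(O(d\log d))\mu(A)$.
\end{theorem}

Our purpose is to give a simpler proof. It also removes the logarithms from the dimension.

\begin{theorem}[The Fre{\u\i}man-type theorem with linear dimension]\label{thm.main}
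Suppose that $d$ and $A$ are as in Theorem \ref{thm.sanders}. Then some continuous translation invariant pseudo-metric has a $30d$-dimensional ball $B$ of positive radius with $A\subset B$ and $\mu(B)\leq(15d)^{10d}\mu(A)$.
\end{theorem}

Only the constants here can be improved. As observed in \cite[\S1]{San09}, the Brunn--Minkowski inequality forces any ball containing the cube in $\R^d$ to have dimension at least $d$. For the size, let $d\geq3$ be an integer, put $q:=d^d$, and let $A$ be the union of the two coordinate axes in $G=(\Z/q\Z)^2$. Then $|nA|\leq q^2\leq n^d|A|$ for $n\geq d$. If a $D$-dimensional ball $B_\delta$ contains $A$ then $B_{2\delta}\supset A+A=G$, so $|B_\delta|\geq2^{-D}q^2\geq 2^{-D-1}d^d|A|$. When $D=O(d)$ this is $\exp(\Omega(d\log d))|A|$.

We now compare the proof with its predecessors. In \cite{San09} the ball is a Bohr set whose frequencies come from the large spectrum of a sumset $lA$, and three things are proved about it. It contains $A$, by an argument going back to Green and Ruzsa \cite{GR07}. It is small, by estimates for high moments of the Fourier transform, in the tradition of Bogolio{\`u}boff \cite{Bog39}. It has low dimension, by a growth estimate for large spectra, Chang's covering lemma in the dual group, and a further covering argument in $G$.

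Sanders later reworked the argument for finite and discrete groups in \cite[Proposition 7.1]{San12} and \cite[Propositions 9.1 and 9.2]{San13}. In \cite[Lemma 3.4]{San20} he showed, for finite groups, that the dimension of a Bohr set is controlled by a single covering number, because multiplication by an integer carries small scales to large ones. That lemma can replace the third step above. Together with the first two steps it gives the shortest proof of Theorem \ref{thm.sanders} that we know how to assemble from the literature.

Our main simplification concerns the first two steps. We take as frequencies \emph{all} the characters that are close to $1$ on $A$, so that the ball contains $A$ by definition. The size bound then comes from integrating one pointwise inequality, (\ref{eqn.key}) below, with no high moments or tail estimates. Its only input is a pair of almost invariant sumsets, which the pigeon-hole principle supplies. What remains of the Green--Ruzsa argument is one use of the trivial bound $|\wh f|\leq\|f\|_{L^1(\mu)}$.

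For the third step we use the dilation idea of \cite{San20}, with Fubini's theorem in place of the covering argument. The resulting inequality telescopes over a range of scales, and this is what removes the logarithms.

After fixing notation in \S\ref{sec.notation}, we treat the dimension in \S\ref{sec.growth} and the size in \S\ref{sec.polars}. The two are combined in \S\ref{sec.proof}, and \S\ref{sec.remarks} contains some remarks. The proof quotes nothing beyond the theorems of Plancherel and Fubini.

\section{Notation}\label{sec.notation}

Let $\wh G$ be the group of continuous characters of $G$, and for $f\in L^1(\mu)$ put $\wh f(\gamma):=\int f\overline{\gamma}\,d\mu$. Plancherel's theorem \cite[Theorem 1.6.1]{Rud62} says that $\wh G$ has a Haar measure $\nu$ with $\int|\wh f|^2d\nu=\int|f|^2d\mu$ for all $f\in L^1(\mu)\cap L^2(\mu)$. We apply Fubini's theorem only to bounded Borel functions and finite Radon measures.

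If $E\subset G$ is compact and $x\in G$ then $1_E-1_{E+x}$ has Fourier transform $(1-\overline{\gamma(x)})\wh{1_E}(\gamma)$. The trivial bound and Plancherel's theorem therefore give, respectively,
\begin{equation}\label{eqn.one}
|1-\gamma(x)|\,|\wh{1_E}(\gamma)|\leq\mu(E\sd(E+x)) \textrm{ for all } \gamma\in\wh G
\end{equation}
and
\begin{equation}\label{eqn.two}
\int|1-\gamma(x)|^2|\wh{1_E}(\gamma)|^2d\nu(\gamma)=\mu(E\sd(E+x)).
\end{equation}

For $z=\exp(2\pi i\theta)$ with $|\theta|\leq1/2$ we put $\|z\|:=|\theta|$, so that
\begin{equation}\label{eqn.chord}
4\|z\|\leq|1-z|\leq2\pi\|z\|.
\end{equation}
Our ball is built from two standard objects.

\begin{example}[Bohr sets]
A non-empty set $\Gamma\subset\wh G$ gives rise to a translation invariant pseudo-metric $\rho(x,y):=|x-y|_\Gamma$, where
\begin{equation*}
|x|_\Gamma:=\sup\{\|\gamma(x)\|:\gamma\in\Gamma\}.
\end{equation*}
Its balls $\Bohr(\Gamma,\delta):=\{x:|x|_\Gamma\leq\delta\}$ are the \emph{Bohr sets} with \emph{frequency set} $\Gamma$. They are closed, being intersections of closed sets. If $n$ is a positive integer with $n\|z\|\leq1/2$ then $\|z^n\|=n\|z\|$, and so the pseudo-metric is homogeneous near the identity:
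\begin{equation}\label{eqn.hom}
|nx|_\Gamma=n|x|_\Gamma \textrm{ whenever } n|x|_\Gamma\leq1/2.
\end{equation}
\end{example}

\begin{example}[Polars]
Given a neighborhood $A$ of the identity and $\epsilon\in(0,1/4]$, we define the \emph{polar}\footnote{The case $\epsilon=1/4$ is the polar used to define quasi-convex hulls; see \cite{Ban91}. Such sets are also known as approximate annihilators.}
\begin{equation*}
\Pol(A,\epsilon):=\{\gamma\in\wh G:\|\gamma(a)\|\leq\epsilon\textrm{ for all }a\in A\}.
\end{equation*}
It contains the trivial character. Writing $B_\delta:=\Bohr(\Pol(A,\epsilon),\delta)$, we have $A\subset B_\epsilon$ by definition.

The associated pseudo-metric is continuous. Indeed, if $\delta\leq1/4$ and $B_\delta$ is a neighborhood of the identity, then so is $\{x:x,2x\in B_\delta\}$, and this set lies in $B_{\delta/2}$ by (\ref{eqn.hom}). Starting from $\delta=\epsilon$ we find that every ball of positive radius is a neighborhood of the identity. Continuity follows from the triangle inequality, and we also see that all these balls have positive measure.
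\end{example}

\section{Growth of Bohr sets}\label{sec.growth}

Homogeneity prevents a Bohr set from growing much faster on small scales than on large ones, whatever its frequency set. The next proposition is a version of \cite[Lemma 3.4]{San20} with measures in place of covering numbers.

\begin{proposition}\label{prop.growth}
Suppose that $\Gamma\subset\wh G$ is non-empty, write $B_\delta:=\Bohr(\Gamma,\delta)$, and suppose that $B_{1/8}$ is compact. Then
\begin{equation*}
\mu(B_{2\delta})\mu(B_r)\leq\mu(B_\delta)\mu(B_{8r}) \textrm{ whenever } 0<\delta\leq r\leq1/64.
\end{equation*}
\end{proposition}

\begin{proof}
Choose an integer $n$ with $2r\leq n\delta\leq3r$. We measure the compact set
\begin{equation*}
W:=\{(x,y):x\in B_{2\delta},\ y\in nx+B_r\}\subset B_{2\delta}\times B_{8r}
\end{equation*}
in two ways. Integrating first in $y$ gives $\mu(B_{2\delta})\mu(B_r)$. On the other hand, if $(x,y)$ and $(x',y)$ both lie in $W$ then $n|x-x'|_\Gamma\leq4n\delta\leq12r<1/2$, so (\ref{eqn.hom}) gives
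\begin{equation*}
n|x-x'|_\Gamma=|nx-nx'|_\Gamma\leq2r\leq n\delta.
\end{equation*}
Thus for each $y\in B_{8r}$ the set $\{x:(x,y)\in W\}$ lies in a translate of $B_\delta$, and integrating first in $x$ gives at most $\mu(B_\delta)\mu(B_{8r})$.
\end{proof}

\section{Bohr sets with polars as frequency sets}\label{sec.polars}

We now show that the hull of a slowly growing set lies in one of its sumsets, even after the radius has been considerably enlarged.

\begin{proposition}\label{prop.hull}
Suppose that $A$ is a compact symmetric neighborhood of the identity and $m\geq7$ is an integer with $\mu(m^5A)\leq2^m\mu(A)$. Then
\begin{equation*}
\Bohr(\Pol(A,1/m),1/8)\subset m^5A.
\end{equation*}
\end{proposition}

The growth hypothesis enters through the usual construction of F{\o}lner sets in groups of subexponential growth.

\begin{lemma}\label{lem.folner}
Suppose that $T$ is a compact neighborhood of the identity and $m$ is a positive integer with $\mu((m^2+1)T)\leq2^m\mu(T)$. Then there is a compact set $E$ with $T\subset E\subset m^2T$ and
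\begin{equation*}
\mu(E\sd(E+t))\leq\frac2m\mu(E) \textrm{ for all } t\in T.
\end{equation*}
\end{lemma}

\begin{proof}
The ratios $\mu((l+1)T)/\mu(lT)$ for $1\leq l\leq m^2$ have product at most $2^m$, so one of them is at most $2^{1/m}\leq1+1/m$. Take $E:=lT$ for this $l$. Both $E$ and $E+t$ are subsets of $(l+1)T$, and each omits a part of it of measure at most $\mu(E)/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.hull}]
Apply the lemma to $A$ to get a set $S$ with $A\subset S\subset m^2A$. Since $(m^2+1)S\subset m^5A$ and $\mu(S)\geq\mu(A)$, we may apply it again to $S$ to get a set $F$ with $S\subset F\subset m^4A$. Then for all $a\in A$ and $s\in S$ we have
\begin{equation}\label{eqn.inv}
\mu(S\sd(S+a))\leq\frac2m\mu(S) \quad\textrm{and}\quad \mu(F\sd(F+s))\leq\frac2m\mu(F).
\end{equation}

Fix $x\in\Bohr(\Pol(A,1/m),1/8)$. We claim that
\begin{equation}\label{eqn.key}
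|1-\gamma(x)|^2\leq1+\frac3{\mu(S)}\int_S|1-\gamma(s)|^2d\mu(s) \textrm{ for all } \gamma\in\wh G.
\end{equation}
If $\gamma\in\Pol(A,1/m)$ then $|1-\gamma(x)|\leq2\pi/8<1$ by (\ref{eqn.chord}), and the claim holds. If not, then (\ref{eqn.chord}) gives $|1-\gamma(a)|>4/m$ for some $a\in A$, so $|\wh{1_S}(\gamma)|\leq\mu(S)/2$ by (\ref{eqn.one}) and (\ref{eqn.inv}). Hence
\begin{equation*}
\int_S|1-\gamma(s)|^2d\mu(s)=2\mu(S)-2\operatorname{Re}\wh{1_S}(\gamma)\geq\mu(S).
\end{equation*}
The right side of (\ref{eqn.key}) is then at least $4$, and the claim holds again.

Integrate (\ref{eqn.key}) against $|\wh{1_F}|^2d\nu$, which has total mass $\mu(F)$. Using (\ref{eqn.two}) on both sides, and then (\ref{eqn.inv}), we get
\begin{align*}
\mu(F\sd(F+x))&\leq\mu(F)+\frac3{\mu(S)}\int_S\mu(F\sd(F+s))\,d\mu(s)\\
&\leq\Big(1+\frac6m\Big)\mu(F)<2\mu(F).
\end{align*}
So $F$ meets $F+x$, and $x\in F-F\subset2m^4A\subset m^5A$.
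\end{proof}

\section{The proof of the main theorem}\label{sec.proof}

It remains to choose the one parameter, $m$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $m=8^k$ be the power of $8$ with $25d^2\leq m<200d^2$. Then $k\geq2$ and $m^5\geq d\log d$. Both $5d$ and $\log_2m$ are at most $\sqrt m$, so the hypothesis gives
\begin{equation*}
\mu(m^5A)\leq m^{5d}\mu(A)\leq2^m\mu(A).
\end{equation*}
Put $B_\delta:=\Bohr(\Pol(A,1/m),\delta)$ and $B:=B_{1/m}$. We saw in \S\ref{sec.notation} that these are balls of a continuous translation invariant pseudo-metric and that $A\subset B$. By Proposition \ref{prop.hull},
\begin{equation}\label{eqn.chain}
A\subset B\subset B_{1/8}\subset m^5A.
\end{equation}
In particular $B_{1/8}$ is compact, and $\mu(B)\leq m^{5d}\mu(A)\leq(15d)^{10d}\mu(A)$.

Finally, let $0<\delta\leq1/m$. Apply Proposition \ref{prop.growth} with $r=8^{-2},\dots,8^{-k}$ and multiply the results. By (\ref{eqn.chain}),
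\begin{equation*}
\left(\frac{\mu(B_{2\delta})}{\mu(B_\delta)}\right)^{k-1}\leq\prod_{j=2}^k\frac{\mu(B_{8^{1-j}})}{\mu(B_{8^{-j}})}=\frac{\mu(B_{1/8})}{\mu(B)}\leq\frac{\mu(m^5A)}{\mu(A)}\leq m^{5d}=2^{15kd}.
\end{equation*}
Since $k\leq2(k-1)$ it follows that $\mu(B_{2\delta})\leq2^{30d}\mu(B_\delta)$, so $B$ is $30d$-dimensional.
\end{proof}

\section{Some concluding remarks}\label{sec.remarks}

The hypothesis $\mu(nA)\leq n^d\mu(A)$ was used for just one value of $n$, namely $n=m^5=O(d^{10})$. Moreover, (\ref{eqn.chain}) gives more than a bound on the measure of $B$: the ball lies inside $nA$ for that same $n$.

The example in the introduction showing that the size bound is sharp has $|2A|$ much larger than $2^d|A|$, which the hypothesis permits. It therefore says nothing about the following question. If $\mu(nA)\leq n^d\mu(A)$ for \emph{every} $n\geq1$, must $A$ lie in an $O(d)$-dimensional ball of measure $\exp(O(d))\mu(A)$?

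\end{document}
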